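\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Pm{\mathcal P}
\newcommand\Paths{\mathscr C}
\newcommand\Test{\mathcal D}
\newcommand\X{\mathsf X}
\newcommand\Y{\mathsf Y}
\newcommand\G{\mathcal G}
\newcommand\Rel{\mathcal H}
\newcommand\hF{\hat{\mathcal F}}
\newcommand\hEnt{\widehat{\mathrm{Ent}}_V}
\let\e\varepsilon

\begin{document}

\title{A short proof of the large-deviation principle for Brownian hard rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ Brownian rods of length $\alpha/n$ on the line, subject to a confining potential and a mean-field interaction. Gavish, Nyquist, and Peletier proved that their empirical measure satisfies a large-deviation principle on path space, and that the rate function is the energy-dissipation functional of a Wasserstein gradient flow. We give a short proof of this theorem, under the same hypotheses, from textbook results.

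After the usual compression of the rods to points, one application of H\"older's inequality compares the system with independent particles. The gradient-flow form of the rate function then follows from reversibility and the parallelogram law. The proof needs no large-deviation theory for singular drifts, no a priori estimate of the Fisher information, and no chain rule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From particle systems to gradient flows}
A diffusion equation can usually be written as a gradient flow in several ways. If the equation is the limit of a reversible particle system, then the large deviations of that system select one of them~\cite{ADPZ,MPR,Fathi}. For particles of finite size it is hard to carry out this selection rigorously, since the exclusion constraint is not a weak interaction. Hard rods on the line are a case in which it can be done.

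\subsection{Earlier work on hard rods}
Rost~\cite{Rost} found the continuum limit of Brownian rods without potentials. He used a map that compresses the rods to points, which goes back at least to Lebowitz and Percus~\cite{LP}. Gavish, Nyquist, and Peletier~\cite{GNP} included potentials, proved the large-deviation principle, and identified its gradient-flow structure.

The compressed particles in~\cite{GNP} have a discontinuous drift, which is handled there by the extension of Varadhan's lemma due to Hoeksema, Holding, Maurelli, and Tse~\cite{HHMT}. The rate function is then rewritten using the entropy-minimization theory of Cattiaux and L\'eonard~\cite{CL}, a parabolic estimate of the Fisher information, and the chain rule in Wasserstein space. We know of no other proof. The related theorem of Dembo, Shkolnikov, Varadhan, and Zeitouni~\cite{DSVZ} concerns coefficients that depend on rank alone, whereas here the drift also depends on the positions.

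The purpose of this paper is to prove the theorems of~\cite{GNP} without these tools.

\subsection{The model}
Fix $\alpha>0$ and $T>0$. The left end points of $n$ non-overlapping rods of length $\alpha/n$ can be numbered from left to right, and then form a point of
\[
\Omega_n:=\{y\in\R^n: y_{k+1}-y_k\ge\alpha/n\text{ for }1\le k<n\}.
\]
We only observe the empirical measure $\eta_n(y):=\frac1n\sum_k\delta_{y_k}$, so this numbering is no restriction. The hypotheses on the potentials are those of~\cite{GNP}, and hold throughout.

\begin{assumption}
The functions $V,W\in C^2(\R)$ have bounded first and second derivatives, $W$ is bounded and even, and $V(y)\ge c_1|y|-c_2$ for some $c_1,c_2>0$.
\end{assumption}

Set $E_n(y):=\sum_kV(y_k)+\frac1{2n}\sum_{j,k}W(y_k-y_j)$. The rods $Y=Y^n$ diffuse in this potential, with normal reflection at $\partial\Omega_n$ (that is, with Neumann conditions for the generator):
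\begin{equation}\label{eq:rods}
dY_k=-\partial_kE_n(Y)\,dt+dB_k+dL_{k-1}-dL_k .
\end{equation}
Here the $B_k$ are independent Brownian motions and $L_0=L_n=0$. For $1\le k<n$, the process $L_k$ is continuous and non-decreasing, and grows only when $Y_{k+1}-Y_k=\alpha/n$. Since $\Omega_n$ is convex and $\nabla E_n$ is Lipschitz, \eqref{eq:rods} has a unique strong solution~\cite{Tanaka}. We study
\[
\rho_n(t):=\eta_n(Y^n(t))\qquad\text{as a random element of}\quad\Paths:=C([0,T];\Pm(\R)),
\]
where $\Pm(\R)$ carries the narrow topology.

\subsection{Main result I: The Gibbs measures}
For bounded continuous $\G:\Pm(\R)\to\R$, let $\mathbb P_n^\G$ be the probability measure on $\Omega_n$ with density proportional to
\[
\exp\Bigl[-n\G(\eta_n(y))-2\sum_kV(y_k)\Bigr].
\]
Define
\[
\hEnt(\rho):=\int_\R\rho\Bigl[\frac12\log\frac{\rho}{1-\alpha\rho}+V\Bigr]dy
\]
if $\rho$ has a density with $\rho<1/\alpha$ a.e., and $\hEnt(\rho):=\infty$ otherwise. The free energy is $\hF^\G:=\hEnt+\frac12\G+C_\G$, where the constant makes $\inf\hF^\G=0$.

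Two choices matter most. The choice $\G(\rho)=\int f\,d\rho$ with $f\in C_b(\R)$ gives the initial data of~\cite[Th.~1.4]{GNP}. The choice
\[
\G_W(\rho):=\iint W(y-y')\,\rho(dy)\rho(dy')
\]
gives the invariant measure of~\eqref{eq:rods}, and we write $\hF:=\hF^{\G_W}$.

\begin{theorem}[{\cite[Th.~1.1]{GNP} for $\G=\G_W$}]\label{th:static}
Under $\mathbb P_n^\G$, the measures $\eta_n(y)$ satisfy a large-deviation principle in $\Pm(\R)$ with good rate function $2\hF^\G$.
\end{theorem}

\subsection{Gradient flows}
Let $\Pm_2(\R)$ be the space of measures with finite second moment, with the Wasserstein distance $W_2$. A curve $\rho$ belongs to $AC^2([0,T];\Pm_2(\R))$ if $W_2(\rho_s,\rho_t)\le\int_s^th$ for some $h\in L^2(0,T)$ and all $s<t$. Its metric derivative and the local slope of $\hF$ are
\[
|\dot\rho|(t):=\lim_{s\to t}\frac{W_2(\rho_s,\rho_t)}{|s-t|},\qquad
|\partial\hF|(\sigma):=\limsup_{W_2(\tilde\sigma,\sigma)\to0}\frac{(\hF(\sigma)-\hF(\tilde\sigma))_+}{W_2(\sigma,\tilde\sigma)}.
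\]
Such a curve is a gradient flow of $\hF$ if the energy-dissipation functional
\[
\mathrm{GF}_t(\rho):=\hF(\rho_t)-\hF(\rho_0)+\frac12\int_0^t\bigl[|\dot\rho|^2(s)+|\partial\hF|^2(\rho_s)\bigr]ds
\]
vanishes for all $t$.

\subsection{Main result II: The evolution}

\begin{theorem}[{\cite[Th.~1.4 and~9.1]{GNP}}]\label{th:path}
Let $Y^n(0)$ have law $\mathbb P_n^\G$.
\begin{enumerate}
\item The sequence $\rho_n$ satisfies a large-deviation principle in $\Paths$ with good rate function
\[
\hat I^\G(\rho)=2\hF^\G(\rho_0)+\hat J(\rho),
\]
where $\hat J$ is given by Definition~\ref{def:J} and does not depend on $\G$.
\item If $\rho_0\in\Pm_2(\R)$ and $\hat I^\G(\rho)<\infty$, then $\rho\in AC^2([0,T];\Pm_2(\R))$ and
\begin{equation}\label{eq:main}
\hat I^\G(\rho)=2\hF^\G(\rho_0)+\hF(\rho_T)-\hF(\rho_0)+\frac12\int_0^T|\dot\rho|^2(t)\,dt+\frac12\int_0^T|\partial\hF|^2(\rho_t)\,dt .
\end{equation}
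\end{enumerate}
\end{theorem}

In particular, a path of rate zero with $\rho_0\in\Pm_2(\R)$ is a gradient flow of $\hF$, since by the contraction principle its restriction to any $[0,t]$ also has rate zero.

\subsection{Ingredients of the proofs}
We keep from~\cite{GNP} the compression map and its description as a Wasserstein isometry. The remaining work is done by three observations.

\emph{The discontinuity of the drift is harmless.} The drift is continuous at measures without atoms, and paths of finite cost have no atoms. Near such a path, the drift is close in $L^2$ to a smooth field, which in one dimension is a gradient. Particles with this gradient drift are independent, and their Girsanov density is a continuous function of the path of empirical measures. One inequality, Lemma~\ref{l:sqrt}, transfers their upper and lower bounds to the interacting system.

\emph{The initial data are a continuous tilt.} In terms of inverse distribution functions, the compressed Gibbs measure differs from a product measure by a bounded continuous functional. The ordinary Varadhan lemma therefore applies.

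\emph{Reversibility gives the gradient-flow form.} In equilibrium, a path and its time reversal have the same rate. The difference of their dynamic costs is then the change in free energy. The sum of their dynamic costs is the dissipation, by the parallelogram law.

These steps have precedents. Freezing the drift near a given path and applying H\"older's inequality is the method of Dawson and G\"artner~\cite{DG}. The large-deviation principle for independent particles, which we reprove, is also theirs (see also~\cite{KO}). Approximation of singular drifts by regular ones underlies~\cite{HHMT}. The time-reversal argument goes back to Onsager; it was used by Gess and Heydecker~\cite[Th.~4]{GH} to derive an energy-dissipation identity from the large deviations of a zero-range process, and we follow that idea. The two velocities that it produces are the current and osmotic velocities of Nelson and F\"ollmer~\cite{Nelson,Follmer}. Our contribution is to combine these ideas into a direct proof for hard rods.

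\subsection{Overview and notation}
Sections~\ref{s:measures} and~\ref{s:ldp} state the standard results that we use. Sections~\ref{s:particles} and~\ref{s:functionals} compress the rods and the free energy. Section~\ref{s:iid} treats the compressed particles with i.i.d.\ initial data, and Section~\ref{s:proofs} proves the two theorems.

We write $\langle h,\mu\rangle=\int h\,d\mu$, $\Rel$ for relative entropy, and $d_{BL}$ for the dual bounded-Lipschitz metric on $\Pm(\R)$. A measure and its Lebesgue density have the same name. A prime is a derivative in the variable other than time. The reference measure is
\[
\nu(dx):=Z^{-1}e^{-2V(x)}dx\in\Pm(\R).
\]

\section{Measures on the line and the Wasserstein metric}\label{s:measures}

\subsection{Inverse distribution functions}
The inverse cumulative distribution function (icdf) of $\mu\in\Pm(\R)$ is the non-decreasing right-continuous function $\X:(0,1)\to\R$ that pushes Lebesgue measure forward to $\mu$. Narrow convergence of measures is equivalent to a.e.\ convergence of their icdfs, and $W_2$ is the $L^2(0,1)$-distance between icdfs~\cite[Th.~2.18]{Villani}. By $\X'$ we mean the pointwise derivative, which exists a.e.

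\begin{lemma}\label{l:icdf}
The measure $\mu$ is absolutely continuous if and only if $\X'>0$ a.e. In that case $\mu(\X)=1/\X'$ a.e.
\end{lemma}

\begin{proof}
Let $D\mu(x):=\lim_{r\downarrow0}\mu((x-r,x+r))/2r$. Since
\[
\mu\bigl((\X(m)-r,\X(m)+r)\bigr)=\bigl|\{m':|\X(m')-\X(m)|<r\}\bigr|
\]
and $\X$ is monotone, $D\mu(\X(m))=1/\X'(m)\in(0,\infty]$ wherever $\X$ is differentiable. Now $D\mu$ equals the density of the absolutely continuous part of $\mu$ Lebesgue-a.e., and is infinite a.e.\ with respect to the singular part~\cite[Th.~7.14 and~7.15]{Rudin}. Both claims follow.
\end{proof}

\subsection{Curves of measures}
For $\mu\in\Paths$, let $L^2_\mu:=L^2(\mu_t(dx)\,dt)$, with inner product $(\cdot,\cdot)_\mu$ and norm $\|\cdot\|_\mu$. Let $\Test$ be the space of smooth functions on $[0,T]\times\R$ that are bounded together with all their derivatives. The set $\{g':g\in\Test\}$ contains $C_c^\infty([0,T]\times\R)$, and is therefore \emph{dense in $L^2_\mu$}. For $g\in\Test$ put
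\[
\partial_t\mu(g):=\langle g_T,\mu_T\rangle-\langle g_0,\mu_0\rangle-\int_0^T\langle\partial_tg_t,\mu_t\rangle\,dt .
\]

We use the following characterization~\cite[Th.~8.3.1]{AGS}. A narrowly continuous curve in $\Pm_2(\R)$ is in $AC^2$ if and only if $\partial_t\mu+(v\mu)'=0$ in distributions for some $v\in L^2_\mu$. In that case $v$ can be chosen with $\|v_t\|_{L^2(\mu_t)}=|\dot\mu|(t)$ for a.e.\ $t$.

\begin{lemma}\label{l:speed}
Let $\mu\in\Paths$ with $\mu_0\in\Pm_2(\R)$, and let $v\in L^2_\mu$ satisfy $\partial_t\mu(g)=(v,g')_\mu$ for all $g\in\Test$. Then $\mu\in AC^2([0,T];\Pm_2(\R))$ and $\int_0^T|\dot\mu|^2dt=\|v\|_\mu^2$.
\end{lemma}

\begin{proof}
The function $\phi_R(x)=x^2/(1+x^2/R)$ satisfies $(\phi_R')^2\le4\phi_R$. Testing with $\chi(t)\phi_R(x)$ gives
\[
\langle\phi_R,\mu_t\rangle-\langle\phi_R,\mu_0\rangle=\int_0^t\langle v_s\phi_R',\mu_s\rangle\,ds\le\|v\|_\mu^2+\int_0^t\langle\phi_R,\mu_s\rangle\,ds .
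\]
By Gronwall's lemma and $R\to\infty$ we have $\mu_t\in\Pm_2(\R)$ for all $t$, so the characterization applies. The field $v$ is unique, because a finite measure on $(0,T)\times\R$ with zero $x$-derivative vanishes.
\end{proof}

\section{Large-deviation principles}\label{s:ldp}

All large-deviation principles (LDPs) have speed $n$. For random variables $Z_n$ in a Polish space, define the \emph{local rates}
\[
\underline r(z):=\lim_{\delta\downarrow0}\liminf_{n\to\infty}-\frac1n\log\mathbb P(Z_n\in B_\delta(z)),
\]
and $\overline r(z)$ in the same way with $\limsup$. We use four facts from~\cite{DZ}.
\begin{enumerate}
\item[(L1)] An LDP with rate function $I$ implies $\underline r=\overline r=I$; in particular $I$ is unique. Conversely, if $\underline r=\overline r$ and $Z_n$ is exponentially tight, then the LDP holds with this common function as good rate function (Th.~4.1.18, Th.~4.1.11, Lemma~1.2.18).
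\item[(L2)] Let $Z_n$ have good rate function $I$, let $\Phi$ be continuous, and let $d(\tilde Z_n,\Phi(Z_n))\to0$ uniformly. Then $\tilde Z_n$ has good rate function $\tilde z\mapsto\inf\{I(z):\Phi(z)=\tilde z\}$ (Th.~4.2.1 and~4.2.13).
\item[(L3)] Let $Z_n$ have good rate function $I$, and let $\Psi$ be bounded and continuous. Change the probability measure by a density $c_ne^{-n\Psi(Z_n)+O(1)}$, with $c_n$ constant and $O(1)$ uniform. Then $\frac1n\log c_n\to c:=\inf(I+\Psi)$, and the new good rate function is $I+\Psi-c$ (Varadhan's lemma, Th.~4.3.1).
\item[(L4)] The empirical measures of i.i.d.\ variables with law $R$ are exponentially tight and have good rate function $\Rel(\cdot|R)$ (Sanov's theorem). The functionals $P\mapsto\Rel(P|R)$ and $C_b\ni h\mapsto\log\langle e^h,R\rangle$ are Legendre transforms of each other (Section~6.2).
\end{enumerate}

The next lemma is an optimized form of a standard H\"older estimate; compare~\cite{DG,ACD}.

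\begin{lemma}\label{l:sqrt}
Let $P$ and $\tilde P$ be the laws on $C([0,T];\R^n)$ of the solutions of $dX=\beta(t,X)\,dt+dB$ and $dX=\tilde\beta(t,X)\,dt+dB$, with the same initial law and bounded measurable drifts. Let $s>0$, and let $\Gamma$ be an event on which $\frac12\int_0^T|\beta-\tilde\beta|^2(t,X_t)\,dt\le s$. Then
\[
\sqrt{-\log\tilde P(\Gamma)}\le\sqrt{-\log P(\Gamma)}+\sqrt s,
\]
and the same holds with $P$ and $\tilde P$ exchanged.
\end{lemma}

\begin{proof}
By Girsanov's theorem $dP/d\tilde P=e^{M-\langle M\rangle/2}$, where $M$ is the terminal value of a $\tilde P$-martingale with bracket $\langle M\rangle=\int_0^T|\beta-\tilde\beta|^2dt$. For $q>1$ we have on $\Gamma$
\[
(dP/d\tilde P)^q\le e^{q(q-1)s}\,e^{qM-q^2\langle M\rangle/2},
\]
and the last factor has $\tilde P$-mean one. H\"older's inequality gives $P(\Gamma)\le e^{(q-1)s}\tilde P(\Gamma)^{1-1/q}$. Let $\kappa:=-\log\tilde P(\Gamma)$. The cases $\kappa\le s$ and $\kappa=\infty$ are now clear. Otherwise take $q=\sqrt{\kappa/s}$ to find $-\log P(\Gamma)\ge(\sqrt\kappa-\sqrt s)^2$. The hypotheses are symmetric in $P$ and $\tilde P$.
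\end{proof}

\section{The rods $Y^n$ and the compressed particles $X^n$}\label{s:particles}

\subsection{The expansion maps}
For $x\in\R^n$ with ordered coordinates $x_{(1)}\le\dots\le x_{(n)}$, define $A_nx\in\Omega_n$ by
\[
(A_nx)_k:=x_{(k)}+\alpha(k-1)/n .
\]
On each of the $n!$ regions where the order is fixed, $A_n$ is an isometry onto $\Omega_n$. Hence if $x$ has density proportional to $h\circ A_n$, then $A_nx$ has density proportional to $h$.

For $\mu\in\Pm(\R)$ with icdf $\X$, let $A\mu$ be the measure with icdf
\[
\Y(m):=\X(m)+\alpha m .
\]
By Section~\ref{s:measures}, $A$ is a homeomorphism of $\Pm(\R)$ onto its image, and an isometry for $W_2$. It acts continuously on $\Paths$ by $(A\mu)_t:=A\mu_t$. Comparing icdfs gives
\begin{equation}\label{eq:AAn}
d_{BL}\bigl(\eta_n(A_nx),A\eta_n(x)\bigr)\le\alpha/n .
\end{equation}

As in~\cite{GNP}, put $T_\mu x:=x+\alpha\mu((-\infty,x))$ and
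\[
b(x,\mu):=-V'(T_\mu x)-\int W'(T_\mu x-T_\mu x')\,\mu(dx').
\]
Then $|b|\le K:=\|V'\|_\infty+\|W'\|_\infty$. If $\mu$ has no atoms, then $T_\mu\X=\Y$.

\begin{lemma}\label{l:cont}
Let $\mu^j\to\mu$ narrowly, with icdfs $\X^j$ and $\X$, and let $\mu$ have no atoms. Then $b(\X^j,\mu^j)\to b(\X,\mu)$ a.e.\ on $(0,1)$.
\end{lemma}

\begin{proof}
The distribution function of $\mu$ is continuous, so $T_{\mu^j}x^j\to T_\mu x$ whenever $x^j\to x$. Hence $T_{\mu^j}\X^j\to T_\mu\X$ a.e. Write the integral in $b$ as an integral over $(0,1)$ and use bounded convergence.
\end{proof}

\subsection{Mapping the particle systems}
Let $X=X^n$ be the weak solution of
\begin{equation}\label{eq:X}
dX_i=b(X_i,\eta_n(X))\,dt+dB_i,\qquad i=1,\dots,n.
\end{equation}
By Girsanov's theorem it exists, is unique in law, and has distinct coordinates for a.e.\ $t$. The function $U_n:=E_n\circ A_n$ is Lipschitz. If $x$ has distinct coordinates and $x_i$ has rank $k$, then, since $W$ is even,
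\begin{equation}\label{eq:gradient}
b(x_i,\eta_n(x))=-(\partial_kE_n)(A_nx)=-\partial_iU_n(x).
\end{equation}
The first part of the following lemma is the familiar description of ranked diffusions as reflected ones (see e.g.~\cite{PP}).

\begin{lemma}\label{l:sort}
The process $A_nX^n$ solves~\eqref{eq:rods}. If $Y^n(0)$ has law $\mathbb P_n^{\G_W}$, then the law of $Y^n$ is invariant under $t\mapsto T-t$.
\end{lemma}

\begin{proof}
Let $s_0:=0$ and $s_k(x):=x_{(1)}+\dots+x_{(k)}$. The function $s_k$ is a minimum of finitely many linear functions, hence concave and Lipschitz, and it is linear near each point with $x_{(k)}<x_{(k+1)}$. Apply It\^o's formula to mollifications $s_k^\e$ and let $\e\to0$. The coordinates of $X$ are distinct for a.e.\ $t$, so the stochastic integrals converge, and
\[
ds_k(X)=\nabla s_k(X)\cdot dX-dL_k,\qquad L_k(t):=\lim_{\e\to0}-\frac12\int_0^t\Delta s_k^\e(X)\,d\tau,
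\]
where the limit is uniform in $t$, in probability. Thus $L_k$ is continuous, non-decreasing, and constant while $X_{(k)}<X_{(k+1)}$; also $L_0=L_n=0$. If $i(k)$ is the label of the particle of rank $k$, then subtracting the equations for $s_k$ and $s_{k-1}$ gives
\[
dX_{(k)}=b(X_{(k)},\eta_n(X))\,dt+d\tilde B_k+dL_{k-1}-dL_k,\qquad d\tilde B_k:=\sum_i\mathbf 1_{\{i=i(k)\}}\,dB_i .
\]
By L\'evy's theorem the $\tilde B_k$ are independent Brownian motions. By~\eqref{eq:gradient}, this is~\eqref{eq:rods}.

The measure $\mathbb P_n^{\G_W}$ has density proportional to $e^{-2E_n}$. For the second claim it therefore suffices to show that $X$ is reversible when $X(0)$ has density proportional to $e^{-2U_n}$. Let $\mathbb W$ be Wiener measure with Lebesgue measure as initial distribution; it is invariant under time reversal. Up to a constant, the law of $X$ has $\mathbb W$-density $G_{U_n}$, where
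\[
\log G_U:=-2U(X(0))-\int_0^T\nabla U(X)\cdot dX-\frac12\int_0^T|\nabla U|^2(X)\,dt .
\]
For smooth $U$, It\^o's formula turns this into $-U(X(0))-U(X(T))+\frac12\int_0^T(\Delta U-|\nabla U|^2)(X)\,dt$, which is invariant under time reversal. Mollifications $U^\e$ of $U_n$ converge uniformly, and their gradients converge boundedly and a.e. Hence $G_{U^\e}\to G_{U_n}$ $\mathbb W$-a.e.\ along a subsequence, and $G_{U_n}$ is invariant too.
\end{proof}

\section{The free energy and its slope}\label{s:functionals}

For $\rho\in\Pm(\R)$ with icdf $\Y$, define
\[
\Theta(\rho):=2\int_0^1\bigl[V(\Y(m))-V(\Y(m)-\alpha m)\bigr]dm .
\]
The integrand is bounded by $\alpha\|V'\|_\infty$, so $\Theta$ is bounded and continuous on $\Pm(\R)$.

\begin{lemma}\label{l:entropy}
The functional $\hEnt$ is infinite outside the image of $A$, and for all $\mu\in\Pm(\R)$
\begin{equation}\label{eq:entropy}
2\,\hEnt(A\mu)=\Rel(\mu|\nu)+\Theta(A\mu)-\log Z .
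\end{equation}
If $\mu$ is absolutely continuous, then $\hEnt(A\mu)=\int_0^1[-\frac12\log\X'+V(\X+\alpha m)]\,dm$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:icdf}, $\rho$ has a density with $\rho<1/\alpha$ a.e.\ if and only if $\Y'>\alpha$ a.e. This holds exactly when $\X:=\Y-\alpha m$ is the icdf of an absolutely continuous measure $\mu$. In that case
\[
\frac{\rho(\Y)}{1-\alpha\rho(\Y)}=\frac1{\Y'-\alpha}=\frac1{\X'}=\mu(\X)\quad\text{a.e.}
\]
Both formulas follow by the substitution $y=\Y(m)$, since $\Rel(\mu|\nu)=\int_0^1[\log\mu(\X)+2V(\X)]\,dm+\log Z$. (This also shows that the integral defining $\hEnt$ exists in $(-\infty,\infty]$.) If $\mu$ is not absolutely continuous, then both sides of~\eqref{eq:entropy} are infinite.
\end{proof}

The next proof is the one-dimensional form of McCann's displacement convexity~\cite{McCann}.

\begin{lemma}\label{l:slope}
Let $\mu\in\Pm_2(\R)$ and $w\in L^2(\mu)$ satisfy $\mu'=2w\mu$ in distributions. Then $\hF(A\mu)<\infty$ and $|\partial\hF|(A\mu)=\|w-b(\cdot,\mu)\|_{L^2(\mu)}$.
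\end{lemma}

\begin{proof}
The measure $\mu$ has the bounded continuous density $\mu(x)=2\int_{-\infty}^xw\,d\mu$, which vanishes at $\pm\infty$. Hence $\hF(A\mu)<\infty$. By Lemma~\ref{l:entropy}, any competitor of finite free energy is $A\tilde\mu$ for an absolutely continuous $\tilde\mu\in\Pm_2(\R)$, with icdf $\tilde\X$ say. Its distance to $A\mu$ is $\|\tilde\X-\X\|_{L^2}$, and up to a constant $\hF(A\tilde\mu)=\mathcal S(\tilde\X)+\mathcal E(\tilde\X)$, where
\[
\mathcal S(\tilde\X):=-\frac12\int_0^1\log\tilde\X'\,dm,\qquad
\mathcal E(\tilde\X):=\langle V,A\tilde\mu\rangle+\frac12\G_W(A\tilde\mu).
\]
Since $V''$ and $W''$ are bounded and $T_\mu\X=\X+\alpha m$, Taylor's formula gives
\begin{equation}\label{eq:E}
\mathcal E(\tilde\X)-\mathcal E(\X)=-\int_0^1b(\X,\mu)(\tilde\X-\X)\,dm+O(\|\tilde\X-\X\|_{L^2}^2).
\end{equation}

For the upper bound, set $p(m):=\mu(\X(m))=2\int_0^mw(\X)\,dm'$. Then $p=1/\X'$ a.e., $p'=2w(\X)\in L^2$, and $p(0)=p(1)=0$. Also $\int_0^1p'\X\,dm=\int_\R x\mu'\,dx=-1$. Integration by parts gives
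\[
\int_0^1p\tilde\X'\,dm\le\int_{(0,1)}p\,d\tilde\X=-\int_0^1p'\tilde\X\,dm .
\]
There are no boundary terms, because $p(m)=O(m^{1/2})$ and $\tilde\X(m)=o(m^{-1/2})$ as $m\to0$, and similarly at $m=1$. From $-\log s\ge1-s$ we conclude that
\[
\mathcal S(\tilde\X)-\mathcal S(\X)=-\frac12\int_0^1\log(p\tilde\X')\,dm\ge\frac12\int_0^1p'(\tilde\X-\X)\,dm=\int_0^1w(\X)(\tilde\X-\X)\,dm .
\]
Together with~\eqref{eq:E} this shows that $|\partial\hF|(A\mu)\le\|w-b(\cdot,\mu)\|_{L^2(\mu)}$.

For the lower bound, take $\tilde\X=\X+\e\phi(\X)$ with $\phi\in C_c^\infty(\R)$ and $|\e|$ small. Then
\[
\mathcal S(\tilde\X)-\mathcal S(\X)=-\tfrac12\langle\log(1+\e\phi'),\mu\rangle=\e\langle w\phi,\mu\rangle+O(\e^2).
\]
With~\eqref{eq:E} this gives $|\langle(w-b(\cdot,\mu))\phi,\mu\rangle|\le|\partial\hF|(A\mu)\,\|\phi\|_{L^2(\mu)}$, and such $\phi$ are dense in $L^2(\mu)$.
\end{proof}

\section{Large deviations for $X^n$ with i.i.d.\ initial data}\label{s:iid}

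For $\mu\in\Paths$ and $g\in\Test$, put
\[
\ell_\mu(g):=\partial_t\mu(g)-\frac12\int_0^T\langle g_t'',\mu_t\rangle\,dt,\qquad
\Lambda_g(\mu):=\ell_\mu(g)-\frac12\|g'\|_\mu^2 .
\]
The functional $\Lambda_g$ is bounded, continuous, and affine on $\Paths$.

\begin{definition}\label{def:J}
A path $\mu\in\Paths$ \emph{has drift} $a\in L^2_\mu$ if $\ell_\mu(g)=(a,g')_\mu$ for all $g\in\Test$. This is the weak form of $\partial_t\mu=\frac12\mu''-(a\mu)'$, and by density $a$ is unique. With $b_\mu(t,x):=b(x,\mu_t)$, we set
\[
J(\mu):=\tfrac12\|a-b_\mu\|_\mu^2
\]
if $\mu$ has drift $a$, and $J(\mu):=\infty$ if it has no drift. Finally, $\hat J(A\mu):=J(\mu)$, and $\hat J:=\infty$ outside $A(\Paths)$.
\end{definition}

If $\mu$ has drift $a$, then
\begin{equation}\label{eq:square}
\Lambda_g(\mu)=\tfrac12\|a\|_\mu^2-\tfrac12\|a-g'\|_\mu^2,\qquad\text{and so}\qquad\sup_{g\in\Test}\Lambda_g(\mu)=\tfrac12\|a\|_\mu^2 .
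\end{equation}
Conversely, if the supremum is finite, then scaling $g$ shows that $|\ell_\mu(g)|\le C\|g'\|_\mu$, and $\mu$ has a drift by the Riesz representation theorem.

\subsection{Independent particles}
Let $R$ be the law of a Brownian motion $\omega$ with initial distribution $\nu$. For $g\in\Test$, It\^o's formula gives
\begin{equation}\label{eq:girsanov}
\Lambda_g(\delta_\omega)=\int_0^Tg'(t,\omega_t)\,d\omega_t-\frac12\int_0^Tg'(t,\omega_t)^2\,dt,
\end{equation}
where $\delta_\omega$ is the path $t\mapsto\delta_{\omega_t}$. Thus $e^{\Lambda_g(\delta_\omega)}$ is the Girsanov density for the drift $g'$.

\begin{lemma}[{cf.~\cite{DG}}]\label{l:free}
The paths of empirical measures of $n$ independent copies of $\omega$ are exponentially tight in $\Paths$, and satisfy an LDP with good rate function
\begin{equation}\label{eq:free}
I_0(\mu)=\Rel(\mu_0|\nu)+\sup_{g\in\Test}\Lambda_g(\mu).
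\end{equation}
If $I_0(\mu)<\infty$, then every $\mu_t$ is absolutely continuous.
\end{lemma}

\begin{proof}
The map that sends $P\in\Pm(C([0,T];\R))$ to its path of marginals $(P_t)_t$ is Lipschitz for the bounded-Lipschitz metrics. By (L4) and (L2) we obtain exponential tightness and an LDP with the convex good rate function
\[
I_0(\mu):=\inf\{\Rel(P|R):P_t=\mu_t\text{ for all }t\}.
\]
If this is finite, then $\mu_t\ll R_t$, which gives the last claim. It remains to prove~\eqref{eq:free}.

Let $P$ have marginals $\mu_t$, and let $h\in C_b(\R)$. Apply the duality in (L4) to the function $\omega\mapsto h(\omega_0)+\Lambda_g(\delta_\omega)$. By~\eqref{eq:girsanov},
\[
\Rel(P|R)\ge\langle h,\mu_0\rangle-\log\langle e^h,\nu\rangle+\Lambda_g(\mu).
\]
Optimizing over $h$, $g$, and $P$ gives `$\ge$' in~\eqref{eq:free}.

For the converse, embed $\Paths$ continuously in the space of distributions on $(0,T)\times\R$ with the weak-$*$ topology, and extend $I_0$ by $\infty$. The extension is convex and has compact, hence closed, sublevel sets. By the Fenchel--Moreau theorem it equals its double Legendre transform. Computing the first transform by (L4), we find
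\begin{equation}\label{eq:dual}
I_0(\mu)=\sup_{\psi\in C_c^\infty((0,T)\times\R)}\Bigl\{\int_0^T\langle\psi_t,\mu_t\rangle\,dt-\log\mathbb E_R\,e^{\int_0^T\psi(t,\omega_t)\,dt}\Bigr\}.
\end{equation}
Given $\psi$, extended by zero in time, let
\[
g(t,x):=\log\mathbb E\exp\int_0^T\psi(t+s,x+B_s)\,ds ,
\]
where $B$ is a standard Brownian motion. Differentiation under the expectation shows that $g\in\Test$. We have $g_T=0$, and by the Feynman--Kac formula $\partial_tg+\frac12g''+\frac12(g')^2=-\psi$. The expression in braces in~\eqref{eq:dual} therefore equals
\[
\Lambda_g(\mu)+\langle g_0,\mu_0\rangle-\log\langle e^{g_0},\nu\rangle\le\Lambda_g(\mu)+\Rel(\mu_0|\nu).\qedhere
\]
\end{proof}

\subsection{Adding the interaction}

\begin{theorem}\label{th:X}
Let $X^n$ solve~\eqref{eq:X} with $X^n(0)\sim\nu^{\otimes n}$. Then $\mu_n(t):=\eta_n(X^n(t))$ satisfies an LDP in $\Paths$ with good rate function $I(\mu):=\Rel(\mu_0|\nu)+J(\mu)$.
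\end{theorem}

\begin{proof}
We verify the conditions of (L1). First apply Lemma~\ref{l:sqrt} with $\beta$ the drift in~\eqref{eq:X} and $\tilde\beta=0$. Its hypothesis holds on every event with $s=nK^2T/2$. Hence $\mu_n$ inherits exponential tightness from Lemma~\ref{l:free}, and its local rates are infinite wherever $I_0$ is. Since $b$ is bounded, these are exactly the paths with $I(\mu)=\infty$.

Now let $I_0(\mu)<\infty$, so that $\mu$ has a drift $a$ and no $\mu_t$ has atoms. Fix $g\in\Test$, and compare with independent particles with drift $\tilde\beta_i(t,x)=g'(t,x_i)$. By~\eqref{eq:girsanov} their law has density $e^{n\Lambda_g(\mu_n)}$ with respect to $R^{\otimes n}$. By (L3) and~\eqref{eq:square}, both of their local rates at $\mu$ equal
\[
I_0(\mu)-\Lambda_g(\mu)=\Rel(\mu_0|\nu)+\tfrac12\|a-g'\|_\mu^2 .
\]
The discrepancy between the two drifts is
\[
\frac12\int_0^T|\beta-\tilde\beta|^2dt=nD_g(\mu_n),\qquad\text{where}\quad D_g(\sigma):=\tfrac12\|b_\sigma-g'\|_\sigma^2 .
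\]
Writing $D_g$ as an integral over $(t,m)\in(0,T)\times(0,1)$, we see from Lemma~\ref{l:cont} and bounded convergence that $D_g$ is continuous at $\mu$. Apply Lemma~\ref{l:sqrt} to the event $\{\mu_n\in B_\delta(\mu)\}$, divide by $\sqrt n$, and let $n\to\infty$ and then $\delta\to0$. For both local rates $r\in\{\underline r(\mu),\overline r(\mu)\}$ of the interacting system we obtain
\[
\Bigl|\sqrt r-\sqrt{\Rel(\mu_0|\nu)+\tfrac12\|a-g'\|_\mu^2}\,\Bigr|\le\tfrac1{\sqrt2}\,\|b_\mu-g'\|_\mu .
\]
Letting $g'\to b_\mu$ in $L^2_\mu$ gives $r=I(\mu)$.
\end{proof}

\section{Proofs of Theorems~\ref{th:static} and~\ref{th:path}}\label{s:proofs}

\subsection{The two large-deviation principles}
We prove Theorem~\ref{th:static} and part (1) of Theorem~\ref{th:path} together. As a reference system take $Y^n=A_nX^n$ with $X^n(0)\sim\nu^{\otimes n}$; it solves~\eqref{eq:rods} by Lemma~\ref{l:sort}. Apply (L2) and~\eqref{eq:AAn} to Sanov's theorem and to Theorem~\ref{th:X}. We find that $\rho_n(0)$ and $\rho_n$ satisfy LDPs with the good rate functions
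\[
A\mu_0\mapsto\Rel(\mu_0|\nu)\qquad\text{and}\qquad A\mu\mapsto\Rel(\mu_0|\nu)+J(\mu),
\]
both infinite outside the image of $A$.

In the reference system $Y^n(0)$ has density proportional to $\exp[-2\sum_kV(y_k-\alpha(k-1)/n)]$ on $\Omega_n$. With respect to this law, $\mathbb P_n^\G$ has density
\[
c_n\exp\Bigl[-n\G(\eta_n(y))-2\sum_k\bigl(V(y_k)-V(y_k-\tfrac{\alpha(k-1)}n)\bigr)\Bigr]
=c_n\,e^{-n(\G+\Theta)(\eta_n(y))+O(1)},
\]
where the error is at most $2\alpha\|V'\|_\infty$. The dynamics is the same for both initial laws, so this function of $Y^n(0)$ is also the density on path space.

By (L3), each of the two rate functions changes by $(\G+\Theta)(\rho_0)-c$, with the same constant $c=\lim\frac1n\log c_n$. By Lemma~\ref{l:entropy}, the new rate function of $\rho_n(0)$ is $2\hF^\G$ up to a constant. This constant is zero, since both functions have infimum zero. This proves Theorem~\ref{th:static}, and the new rate function of $\rho_n$ is $2\hF^\G(\rho_0)+\hat J(\rho)$. \qed

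\subsection{The gradient-flow form of the rate function}
We prove part (2) of Theorem~\ref{th:path}. Write $\check\rho_t:=\rho_{T-t}$. For $\G=\G_W$, Lemma~\ref{l:sort} shows that $\rho_n$ and $\check\rho_n$ have the same law. Time reversal is a homeomorphism of $\Paths$, and rate functions are unique, so
\begin{equation}\label{eq:reversal}
2\hF(\rho_0)+\hat J(\rho)=2\hF(\rho_T)+\hat J(\check\rho)\qquad\text{for all }\rho\in\Paths .
\end{equation}

Now let $\G$ be arbitrary, and let $\hat I^\G(\rho)<\infty$ and $\rho_0\in\Pm_2(\R)$. The functionals $\hF$ and $\hF^\G$ differ by a bounded amount, so all four terms in~\eqref{eq:reversal} are finite. Hence $\rho=A\mu$, where $\mu_0\in\Pm_2(\R)$ and both $\mu$ and $\check\mu$ have a drift. Let $a(t,x)$ be the drift of $\mu$, let $\check a(T-t,x)$ be the drift of $\check\mu$, and set
\[
v:=\tfrac12(a-\check a),\qquad w:=\tfrac12(a+\check a).
\]
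The parallelogram law gives
\[
\hat J(\rho)+\hat J(\check\rho)=\tfrac12\|w-b_\mu+v\|_\mu^2+\tfrac12\|w-b_\mu-v\|_\mu^2=\|v\|_\mu^2+\|w-b_\mu\|_\mu^2 .
\]
Combining this with~\eqref{eq:reversal}, we obtain
\begin{equation}\label{eq:almost}
\hat J(\rho)=\hF(\rho_T)-\hF(\rho_0)+\tfrac12\|v\|_\mu^2+\tfrac12\|w-b_\mu\|_\mu^2 .
\end{equation}

It remains to identify the two norms. The drift equations for $\mu$ and $\check\mu$ read
\[
\pm\,\partial_t\mu(g)-\frac12\int_0^T\langle g_t'',\mu_t\rangle\,dt=(w\pm v,g')_\mu\qquad\text{for all }g\in\Test .
\]
Their difference is $\partial_t\mu(g)=(v,g')_\mu$. By Lemma~\ref{l:speed} and the isometry property of $A$, we have $\rho\in AC^2([0,T];\Pm_2(\R))$ and $\|v\|_\mu^2=\int_0^T|\dot\rho|^2dt$.

Their sum is $-\frac12\int_0^T\langle g_t'',\mu_t\rangle\,dt=(w,g')_\mu$. Take $g'=\chi(t)\phi(x)$, with $\chi$ smooth and $\phi$ in a countable subset of $C_c^\infty(\R)$ that is dense for the $C^1$-norm. It follows that $\mu_t'=2w_t\mu_t$ for a.e.\ $t$. Lemma~\ref{l:slope} then gives $\|w-b_\mu\|_\mu^2=\int_0^T|\partial\hF|^2(\rho_t)\,dt$.

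Thus~\eqref{eq:almost} states that $\hat J(\rho)=\mathrm{GF}_T(\rho)$, which is~\eqref{eq:main}. \qed

\begin{thebibliography}{DSVZ16}

\bibitem[ACD15]{ACD} R.~Atar, K.~Chowdhary, and P.~Dupuis. Robust bounds on risk-sensitive functionals via R\'enyi divergence. \emph{SIAM/ASA J. Uncertain. Quantif.}, 3, 2015. arXiv:1310.6391.

\bibitem[ADPZ13]{ADPZ} S.~Adams, N.~Dirr, M.~A. Peletier, and J.~Zimmer. Large deviations and gradient flows. \emph{Philos. Trans. R. Soc. A}, 371, 2013. arXiv:1201.4601.

\bibitem[AGS08]{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd edition, 2008.

\bibitem[CL94]{CL} P.~Cattiaux and C.~L\'eonard. Minimization of the Kullback information of diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 30, 1994.

\bibitem[DG87]{DG} D.~A. Dawson and J.~G\"artner. Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics}, 20, 1987.

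\bibitem[DSVZ16]{DSVZ} A.~Dembo, M.~Shkolnikov, S.~R.~S. Varadhan, and O.~Zeitouni. Large deviations for diffusions interacting through their ranks. \emph{Comm. Pure Appl. Math.}, 69, 2016. arXiv:1211.5223.

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2nd edition, 1998.

\bibitem[Fat16]{Fathi} M.~Fathi. A gradient flow approach to large deviations for diffusion processes. \emph{J. Math. Pures Appl.}, 106, 2016. arXiv:1405.3910.

\bibitem[F\"ol86]{Follmer} H.~F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic Processes---Mathematics and Physics}, Lecture Notes in Math. 1158. Springer, 1986.

\bibitem[GH23]{GH} B.~Gess and D.~Heydecker. The porous medium equation: large deviations and gradient flow with degenerate and unbounded diffusion. arXiv:2303.11289.

\bibitem[GNP19]{GNP} N.~Gavish, P.~Nyquist, and M.~A. Peletier. Large deviations and gradient flows for the Brownian one-dimensional hard-rod system. \emph{Potential Anal.}, 58, 2023. Theorem numbers refer to arXiv:1909.02054.

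\bibitem[HHMT20]{HHMT} J.~Hoeksema, T.~Holding, M.~Maurelli, and O.~Tse. Large deviations for singularly interacting diffusions. arXiv:2002.01295.

\bibitem[KO90]{KO} C.~Kipnis and S.~Olla. Large deviations from the hydrodynamical limit for a system of independent Brownian particles. \emph{Stochastics Stochastics Rep.}, 33, 1990.

\bibitem[LP67]{LP} J.~L. Lebowitz and J.~K. Percus. Kinetic equations and density expansions: exactly solvable one-dimensional system. \emph{Phys. Rev.}, 155, 1967.

\bibitem[McC97]{McCann} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128, 1997.

\bibitem[MPR14]{MPR} A.~Mielke, M.~A. Peletier, and D.~R.~M. Renger. On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion. \emph{Potential Anal.}, 41, 2014. arXiv:1312.7591.

\bibitem[Nel67]{Nelson} E.~Nelson. \emph{Dynamical Theories of Brownian Motion}. Princeton University Press, 1967.

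\bibitem[PP08]{PP} S.~Pal and J.~Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.}, 18, 2008.

\bibitem[Ros84]{Rost} H.~Rost. Diffusion de sph\`eres dures dans la droite r\'eelle: comportement macroscopique et \'equilibre local. In \emph{S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. 1059. Springer, 1984.

\bibitem[Rud87]{Rudin} W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, 3rd edition, 1987.

\bibitem[Tan79]{Tanaka} H.~Tanaka. Stochastic differential equations with reflecting boundary condition in convex regions. \emph{Hiroshima Math. J.}, 9, 1979.

\bibitem[Vil03]{Villani} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\end{thebibliography}

\end{document}
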